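\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bmo}[1]{\mathrm{BMO}_{#1,\mathcal R}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\title[Sharp Garnett--Jones bounds for rectangles]{The sharp dimension
dependence in the Garnett--Jones theorem for rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $f$ have bounded mean oscillation over the axis-parallel rectangles
of $\mathbb R^d$, and let $a_*(f)$ be its critical exponent of exponential
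integrability. We prove that the distance from $f$ to $L^\infty$ is at
most $C\sqrt d/a_*(f)$ with an absolute constant $C$, and that the order
$\sqrt d$ is optimal. The earlier bound of Nielsen and \v{S}iki\'c grows
at least exponentially in $d$. Our proof rests on an estimate for products
of coordinate maximal operators tested on two sets. We obtain it in every
dimension for all density exponents below $1/2$, which is the optimal
range, with a growth rate per factor that is independent of $d$. The same
estimate extends Neugebauer's theorem on inserting $A_p$ weights to
rectangles, for every $1<p<\infty$ and every power bump.
\end{abstract}
\maketitle

\section{Introduction and main results}
For BMO over cubes, the theorem of Garnett and Jones says that the
distance from a function to $L^\infty$ is comparable to the reciprocal of
the best exponent in its John--Nirenberg inequality \cite{gj}. Neugebauer
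proved a related two-weight result. Up to constant factors, an $A_p$
weight fits between two given weights exactly when the pair satisfies the
two-weight $A_p$ condition after both are raised to some power $r>1$
\cite{neugebauer}.

On cubes, the basic tools for such questions are Jones's factorization
\cite{jones} and the Coifman--Rochberg construction of $A_1$ weights
\cite{cr}. Soria showed that the latter fails for rectangles
\cite{soria}, and even a weaker uniform decomposition of $A_1$ weights
fails there \cite{ns-failure}. Nielsen and \v{S}iki\'c, who had left the
distance problem for rectangles open in \cite{ns-old}, recently solved it
in each fixed dimension \cite{ns}, and applied the solution to matrix
weights \cite{ns-matrix}. Their lower distance bound has an absolute
constant, but their upper constant grows at least exponentially in $d$.
Their proof uses a density estimate for products of coordinate maximal
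operators, with exponents below $1/(3^d-3)$. We determine the order of the
best upper constant and the exact range of the density exponent. The
latter gives Neugebauer's theorem for rectangles.

Throughout, a rectangle is a product of bounded nondegenerate intervals,
$\mathcal R$ is the family of rectangles, and $\av fR=f_R$ is the mean of
$f$ on $R$. We follow the notation of \cite{ns}:
\[
 \|f\|_{\bmo q}=\sup_R\av{|f-f_R|^q}R^{1/q}\quad(q=1,2),\qquad
 K_\alpha(f)=\sup_R\av{e^{\alpha|f-f_R|}}R .
\]
The number $a_*(f)$ is the supremum of those $\alpha>0$ for which
$K_\alpha(f)$ is finite, and $\dist_q(f,L^\infty)$ is the infimum of
$\|f-h\|_{\bmo q}$ over bounded $h$.

\begin{theorem}\label{distance}
There are an absolute constant $C$ and constants $B_d$, $d\ge1$, with the
following properties. If $f\in L^1_{\rm loc}(\mathbb R^d)$ is real and
$K_\alpha(f)<\infty$, then some real function $h$ satisfies
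\begin{equation}\label{correction}
 \|h\|_\infty\le\frac{\log K_\alpha(f)+B_d}{\alpha},\qquad
 \|f-h\|_{\bmo2}\le\frac{C\sqrt d}{\alpha}.
\end{equation}
For complex $f$ this holds with complex $h$ and with both bounds
multiplied by $\sqrt2$. Every $f\in\bmo1$ has $a_*(f)>0$ and
\begin{equation}\label{twosided}
 \frac1{e\,a_*(f)}\le\dist_1(f,L^\infty)\le\dist_2(f,L^\infty)
 \le\frac{C\sqrt{2d}}{a_*(f)} .
\end{equation}
Both outer bounds have the optimal order in $d$. In particular,
$f(x)=\sum_{i=1}^d\log|x_i|$ has $a_*(f)=1$ and
$\dist_1(f,L^\infty)\ge2\sqrt d/e$.
\end{theorem}

Truncating $h$ at $\pm\alpha^{-1}\log K_\alpha(f)$ recovers
\cite[Theorem 1.1]{ns}, with residual constant $C\sqrt d+B_d$. The term
$B_d$ has no effect on the distance. Our value for it is very large, and
we do not decide whether \eqref{correction} holds with $B_d=0$.

The correction comes from a two-weight theorem. A weight is a locally
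integrable function that is positive almost everywhere. For $1<p<\infty$
let $p'=p/(p-1)$ and $[v]_{A_p}=\sup_R\av vR\av{v^{1-p'}}R^{p-1}$.

\begin{theorem}\label{insert}
Let $1<p<\infty$ and $0<s<1$. There are constants $\Lambda=\Lambda(p,s)$
and $\Gamma=\Gamma(d,p,s)$ with the following property. If two weights on
$\mathbb R^d$ satisfy
\begin{equation}\label{ap}
 \av aR^{1/p}\av bR^{1/p'}\le1\qquad\text{for every rectangle }R,
\end{equation}
then there is a weight $v$ such that
\begin{equation}\label{inserted}
 \Gamma^{-1}a^s\le v\le\Gamma b^{s(1-p)},\qquad
 [v]_{A_p}\le\Lambda^d,\qquad
 \|\log v\|_{\bmo2}\le\Lambda\sqrt d .
\end{equation}
The statement is false for $s=1$.
\end{theorem}

Suppose that weights $u_0,u_1$ satisfy the power bump condition
\[
 \sup_R\av{u_0^r}R\av{u_1^{r(1-p')}}R^{p-1}<\infty
 \qquad\text{for some }r>1 .
\]
Theorem~\ref{insert} with $s=1/r$ gives a rectangular $A_p$ weight $v$
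with $u_0\lesssim v\lesssim u_1$. Thus any operator that is bounded on
$L^p(v)$ for all rectangular $A_p$ weights maps $L^p(u_1)$ to $L^p(u_0)$.
Examples are the strong maximal operator and the multiple Hilbert
transform. The bump theorems of P\'erez \cite{perez} and of Liu and Luque
\cite{liu-luque} for the strong maximal operator bump only $u_1$, but they
require an additional Tauberian condition on $u_0$. The proof of
\cite[Lemma 8.1]{ns} inserts a weight on finite grids when $p=2$ and
$s<1/(3^d-3)$.

To state the underlying estimate, we also consider $\mathbb Z^d$ with
counting measure, where an interval is a finite nonempty set of
consecutive integers. A \emph{grid} is a rectangle of $\mathbb Z^d$,
equipped with its subrectangles. In each setting $M_i$ is the uncentered
one-dimensional maximal operator in the $i$th variable, and a word
$w=i_1\cdots i_k$ defines $M_w=M_{i_1}\cdots M_{i_k}$. For sets of finite
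positive measure put
\[
 \theta_p(E,F)=\sup_R\av{\one_E}R^{1/p}\av{\one_F}R^{1/p'},\qquad
 S_p(E,F)=|E|^{1/p'}|F|^{1/p}.
\]

\begin{theorem}\label{word}
Let $1<p<\infty$ and $0<s<1$. There is a constant $A_{p,s}$, independent
of $d$, such that every word $w$ of length $k\ge0$ satisfies
\[
 \pair{\one_E}{M_w\one_F}\le C_{d,p,s}\,A_{p,s}^k\,
 \theta_p(E,F)^s\,S_p(E,F)
\]
on every grid, on $\mathbb Z^d$, and on $\mathbb R^d$. On $\mathbb R^d$
the estimate fails for $s=1$, already for $M_1M_1$.
\end{theorem}

The density product in \cite[Theorem 1.2]{ns} is $\theta_2^2$. In that
normalization Theorem~\ref{word} allows every exponent below $1/2$ in
every dimension, in place of $1/6$ for $d=2$, $1/24$ for $d=3$, and
$1/(3^d-3)$ in general.

We keep the overall plan of \cite{ns}, which passes from words to
two-weight bounds and then to a correction on finite grids. We also borrow
three devices from that paper: extending a rectangle by a segment of
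median length, singling out a longest step of a path, and splitting an
averaging kernel into a bounded factor and a reversed factor. Three
further ingredients make the bounds sharp.

The first is a covering theorem for two functions that never have large
averages on the same rectangle (Section~\ref{cuts}). It gives the optimal
exponent for words without repetitions (Section~\ref{single}). The second
is a reduction that treats all coordinates together and halves the number
of repetitions at each stage (Section~\ref{halving}). Its costs form a
geometric series, which keeps $A_{p,s}$ independent of $d$. After the
passage to weights (Section~\ref{weights}), the third ingredient is to
iterate the mean of the operators $M_i$ instead of their maximum, and to
add the variances in the $d$ directions (Section~\ref{barrier}).
Section~\ref{converse} contains the lower bound and the examples.

\section{Preliminaries}\label{prelim}
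Until Section~\ref{continuum} we work on $\mathbb Z^d$ or on a grid.
Constants depend only on their subscripts and may change from line to
line. For $g\ge0$ we write $g(W)=\sum_Wg$. A \emph{segment} along axis $i$
is a rectangle whose other sides are single points.

\paragraph{Covering by segments.}
A finite family of segments along one axis has a subfamily with the same
union $W$ and overlap at most two. Hence, for $g\ge0$,
\begin{equation}\label{cover}
 \begin{aligned}
 g(W)&\ge t|W|/2&&\text{if $g$ has average at least $t$ on each segment},\\
 g(W)&\le2t|W|&&\text{if $g$ has average at most $t$ on each segment}.
 \end{aligned}
\end{equation}
The first line gives $|\{M_ig>t\}|\le2\|g\|_1/t$, so $M_i$ has norm at
most $C_q$ on $L^q$ for $q>1$. Taking $1/q=1/p\mp\delta$ yields, for words
of length $k$ and for both signs,
\begin{equation}\label{trivial}
 \pair{\one_E}{M_w\one_F}\le C_p^k\,(|E|/|F|)^{\pm\delta}S_p(E,F),
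 \qquad\delta=1/(2pp').
\end{equation}

\paragraph{Marks and halos.}
Write $\mathbb Z^d=X\times\mathbb Z$, where $X$ is a point if $d=1$, and
call the last axis vertical. Let $M_X$ be the maximal operator over
horizontal rectangles $Q\times\{y\}$. It is dominated by
$M_1\cdots M_{d-1}$.

Fix $L\ge2$. The \emph{levels} are the numbers $1,2,4,\ldots$ not
exceeding $L$. Let $g\ge0$ have finite support and let $\sigma$ be a level.
The \emph{$\sigma$-marks} of $g$ are the maximal vertical segments in the
finite set $\{M_dg>\sigma\}$. A vertical segment on which $g$ has average
greater than $\sigma$ lies in a mark. Therefore $g$ has average at most
$\sigma$ on any vertical segment that properly contains a mark.

Let $\Omega_\sigma$ be the union of the concentric triples of the
$\sigma$-marks, so that $|\Omega_\sigma|\le6\|g\|_1/\sigma$. For
$\lambda\ge1$ define the \emph{halo}
\[
 \HH(g,\lambda)=\bigcup_\sigma\{M_X(\sigma\one_{\Omega_\sigma})>\lambda/2\}.
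\]
For any $\kappa>0$ there are at most $C_\kappa L^{\kappa/2}$ levels.
Chebyshev's inequality in $L^{1+\kappa/2}$, used at each level, gives
\begin{equation}\label{halo}
 |\HH(g,\lambda)|\le C_{d,\kappa}L^\kappa\|g\|_1/\lambda .
\end{equation}
The following is our form of the median selection in
\cite[Section 4]{ns}.

\begin{lemma}\label{median}
Let $A$ be a union of $\sigma$-marks of $g$, and suppose that
$\av{\sigma\one_A}{Q\times\{y\}}>\lambda$. There is an interval $J$
centered at $y$ such that $Q\times J\subseteq\HH(g,\lambda)$ and, for more
than $\lambda|Q|/(2\sigma)$ points $x\in Q$, the segment $\{x\}\times J$
properly contains a mark of $A$.
\end{lemma}
\begin{proof}
More than $\lambda|Q|/\sigma$ marks of $A$ meet $Q\times\{y\}$, each over
a different point of $Q$. Let $\ell$ be a median of their lengths and put
$J=[y-\ell,y+\ell]$. At least half of these marks have length at most
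$\ell$, and they lie properly within the heights $J$. At least half have
length at least $\ell$, and their triples cover the heights $J$. Thus
$\sigma\one_{\Omega_\sigma}$ has average greater than $\lambda/2$ on
$Q\times\{y'\}$ for each $y'\in J$.
\end{proof}

\section{Cutting a family of rectangles}\label{cuts}
Let $L\ge2$. Call a pair of finitely supported functions
$\varphi,\psi:\mathbb Z^d\to[0,L]$ \emph{$L$-separated} if
\[
 \min(\av\varphi R,\av\psi R)\le1\qquad\text{for every rectangle }R .
\]
The \emph{price} of a pair of sets $(N,N')$ is $\varphi(N)+\psi(N')$. The
pair is a \emph{cut} of a finite set $\OO$ if every rectangle contained in
$\OO$ lies in $N$ or lies in $N'$. On a line, we get a cut of price at most
$|\OO|$ by assigning each maximal interval of $\OO$ to a function whose
average there is at most one. In higher dimensions the maximal rectangles
may overlap heavily, but almost the same bound holds.

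\begin{proposition}\label{cut}
Let $\epsilon>0$ and let $(\varphi,\psi)$ be $L$-separated. Every finite
set $\OO\subset\mathbb Z^d$ has a cut of price at most
$C_{d,\epsilon}L^\epsilon|\OO|$.
\end{proposition}

We use induction on $d$. For $d=0$ the space is a point and the claim is
clear. For the rest of this section assume the proposition on $X$, fix
$(\varphi,\psi)$, and put $m=\|\varphi\|_1+\|\psi\|_1$.

A \emph{triple in $\OO$} consists of a rectangle $Q\times J\subseteq\OO$
and two of its points $z=(x,y)$ and $z'=(x',y')$. Its \emph{size} is
\[
 \av\varphi{\{x\}\times J}\,\av\psi{\{x'\}\times J}\le L^2 .
\]
The pair $(N,N')$ \emph{blocks} the triple if $z\in N$ or $z'\in N'$. A cut
is the same as a pair that blocks all triples. Let $c(H,t)$ be the
supremum, over sets with $|\OO|\le t$, of the least price of a pair
blocking all triples in $\OO$ of size at most $H$.

\begin{lemma}\label{descent}
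We have $c(H,t)\le4t$ for $H\le1$. Given $\kappa>0$, there is
$D=C_{d,\kappa}L^\kappa$, with $C_{d,\kappa}\ge4$, such that for all $H,t$
and all $\lambda\ge1$,
\begin{equation}\label{recursion}
 c(H,t)\le c(2H/\lambda,\,Dm/\lambda)+D\lambda t .
\end{equation}
\end{lemma}
\begin{proof}
Fix $\OO$ with $|\OO|\le t$. Let $N_1$ be the union of the vertical
segments in $\OO$ on which $\varphi$ has average at most one, and define
$N_1'$ from $\psi$ in the same way. By \eqref{cover} this pair has price
at most $4t$. It blocks each triple in which one of the two line averages
is at most one. This proves the first assertion.

\paragraph{Blocking smaller triples in the halo.}
Put $\OO'=\HH(\varphi,\lambda)\cup\HH(\psi,\lambda)$. By \eqref{halo} we
can choose $D$ so that $|\OO'|\le Dm/\lambda$. Take a pair $(N_0,N_0')$ of
price at most $c(2H/\lambda,Dm/\lambda)$ that blocks all triples in $\OO'$
of size at most $2H/\lambda$. Let $A_\sigma$ be the union of the
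$\sigma$-marks of $\varphi$ that are not contained in $N_0$. Let $B_\tau$
be the union of the $\tau$-marks of $\psi$ that are not contained in $N_0'$.

We claim that if $\sigma\tau\le H$, then
$(\sigma\one_{A_\sigma}/\lambda,\ \tau\one_{B_\tau}/\lambda)$ is
$L$-separated on each horizontal slice. Suppose instead that both
functions have average greater than one on $Q\times\{y\}$. Apply
Lemma~\ref{median} to each, and let $J$ be the longer of the two
concentric intervals obtained. Then $Q\times J\subseteq\OO'$, and both
conclusions about contained marks hold for $J$.

Since $(\varphi,\psi)$ is separated, we may assume by symmetry that
$\av\varphi{Q\times J}\le1$. More than $\lambda|Q|/(2\sigma)$ of the
segments $\{x\}\times J$, $x\in Q$, contain a mark of $A_\sigma$. On one of
them $\varphi$ must have average at most $2\sigma/\lambda$. This segment
contains a point $z\notin N_0$. Some segment $\{x'\}\times J$, $x'\in Q$,
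properly contains a mark of $B_\tau$. On it $\psi$ has average at most
$\tau$, and it contains a point $z'\notin N_0'$. We have found an
unblocked triple in $\OO'$ of size at most
$2\sigma\tau/\lambda\le2H/\lambda$. This contradiction proves the claim.

\paragraph{Cutting the slices.}
Fix levels with $\sigma\tau\le H$ and apply the induction hypothesis on
each slice. We obtain sets $W,W'$ such that each horizontal rectangle in
$\OO$ lies in $W$ or in $W'$, and
\[
 \sigma|W\cap A_\sigma|+\tau|W'\cap B_\tau|
 \le C_{d,\kappa}L^{\kappa/2}\lambda t .
\]
Let $N_{\sigma\tau}$ be the union of the vertical segments in $\OO$ on
which $W\cap A_\sigma$ has density at least $1/2$ and $\varphi$ has
average at most $2\sigma$. Both lines of \eqref{cover} together give
\[
 \varphi(N_{\sigma\tau})\le4\sigma|N_{\sigma\tau}|
 \le16\sigma|W\cap A_\sigma| .
\]
Define $N'_{\sigma\tau}$ in the same way from $W'\cap B_\tau$, $\psi$ and
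$\tau$. Let $N$ be the union of $N_0$, $N_1$ and all the sets
$N_{\sigma\tau}$, and form $N'$ likewise. There are at most
$C_\kappa L^{\kappa/2}$ pairs of levels. So the price of $(N,N')$ is
bounded by the right side of \eqref{recursion}, provided that the constant
in $D$ was chosen large enough.

It remains to consider a triple in $\OO$ of size at most $H$ that is
blocked by neither $(N_0,N_0')$ nor $(N_1,N_1')$. Its line averages lie in
$(\sigma,2\sigma]$ and $(\tau,2\tau]$ for some levels with
$\sigma\tau\le H$. The segment $\{x\}\times J$ lies in a $\sigma$-mark of
$\varphi$ and contains $z\notin N_0$, so it lies in $A_\sigma$. Similarly
$\{x'\}\times J\subseteq B_\tau$. At least half of the horizontal slices of
$Q\times J$ lie in $W$, or at least half lie in $W'$. In the first case
$z\in N_{\sigma\tau}$, and in the second $z'\in N'_{\sigma\tau}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cut}]
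Choose an integer $n\ge6/\epsilon$, and put $\kappa=2/n^2$ and $G=4nD^2$.
Starting from $c(L^2,|\OO|)$, apply \eqref{recursion} successively with
$\lambda=G^n,G^{n-1},\ldots,G$. Since $G/2\ge L^{2\kappa}$, the final value
of $H$ is at most $L^{2-\kappa n(n+1)}\le1$. The first application costs
$DG^n|\OO|$, and each later one costs $D^2m/G=m/(4n)$. The remaining term
is at most $4Dm/G\le m/(4n)$. As $\kappa(2n+1)\le\epsilon$, there is a cut
of price at most
\begin{equation}\label{withmass}
 C_{d,\epsilon}L^\epsilon|\OO|+\tfrac14(\|\varphi\|_1+\|\psi\|_1).
\end{equation}
This holds for every $L$-separated pair.

We remove the last term by duality. Form a bipartite graph on two copies
of $\OO$, joining $z$ to $z'$ when some rectangle in $\OO$ contains both.
Cuts correspond to vertex covers of this graph. Let $\mu$ be their least
price. By the max-flow min-cut theorem \cite{ff}, there is a nonnegative
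function on the edges, of total mass $\mu$, whose two marginals satisfy
$\varphi_0\le\varphi$ and $\psi_0\le\psi$. The pair $(\varphi_0,\psi_0)$ is
$L$-separated and $\|\varphi_0\|_1=\|\psi_0\|_1=\mu$. Every cut covers all
edges, so its price for this pair is at least $\mu$. Now \eqref{withmass},
applied to $(\varphi_0,\psi_0)$, gives
$\mu\le C_{d,\epsilon}L^\epsilon|\OO|+\mu/2$.
\end{proof}

\section{Words without repeated coordinates}\label{single}
A cut of the halo lets us remove the last operator from the word
$12\cdots d$, after discarding small parts of both functions.

\begin{proposition}\label{pairing}
If $\epsilon>0$ and $(\varphi,\psi)$ is $L$-separated on $\mathbb Z^d$, then
\[
 \Psi(\varphi,\psi):=\pair\varphi{M_1\cdots M_d\psi}
 \le C_{d,\epsilon}L^\epsilon(\|\varphi\|_1+\|\psi\|_1).
\]
\end{proposition}
\begin{proof}
We again use induction. For $d=0$, separation gives
$\varphi\psi\le\varphi+\psi$. Let $d\ge1$, $\kappa=\min(1,\epsilon/9)$ and
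$m=\|\varphi\|_1+\|\psi\|_1$. Choose $D=C_{d,\kappa}L^\kappa\ge L^\kappa$
so that it dominates the factors in \eqref{halo} and in
Proposition~\ref{cut}, both with exponent $\kappa$. We first find
decompositions $\varphi=\varphi'+\varphi''$ and $\psi=\psi'+\psi''$ into
nonnegative parts such that
\begin{equation}\label{split}
 \|\varphi''\|_1\le\|\varphi\|_1/D,\qquad
 \|\psi''\|_1\le\|\psi\|_1/D,\qquad
 \Psi(\varphi',\psi')\le C_{d,\kappa}L^{9\kappa}m .
\end{equation}

If $\|\varphi\|_1\le m/L$, then $\Psi(\varphi,\psi)\le m$ and we take
$\varphi''=\psi''=0$. Otherwise put $\lambda=D^3m/\|\varphi\|_1$, so that
$1\le\lambda\le D^3L$. The halo $\HH(\psi,\lambda)$ has a cut $(N,N')$ of
price at most
\[
 D^2\|\psi\|_1/\lambda=\|\varphi\|_1\|\psi\|_1/(Dm).
\]
Hence $\varphi''=\varphi\one_N$ and $\psi''=\psi\one_{N'}$ satisfy the
first two bounds in \eqref{split}.

Let $B_\tau$ be the union of the $\tau$-marks of $\psi$ that are not
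contained in $N'$. A vertical segment on which $\psi'$ has average greater
than $\tau$ lies in a $\tau$-mark of $\psi$ and has a point outside $N'$.
Thus $\{M_d\psi'>\tau\}\subseteq B_\tau$, and
\begin{equation}\label{layers}
 M_d\psi'\le1+\sum_\tau\tau\one_{B_\tau}.
\end{equation}
Suppose that $\av{\tau\one_{B_\tau}}{Q\times\{y\}}>\lambda$. The rectangle
$Q\times J$ of Lemma~\ref{median} lies in the halo and contains a mark of
$B_\tau$. It is not contained in $N'$, so it is contained in $N$, and
$\varphi'$ vanishes on $Q\times\{y\}$. Consequently
$(\lambda\varphi',\tau\one_{B_\tau}/\lambda)$ is $\lambda L$-separated on
each slice. The total mass of this pair is at most $(D^3+2)m$, and
$\lambda L\le C_{d,\kappa}L^5$. The induction hypothesis with exponent
$\kappa$, summed over the slices, gives
\[
 \pair{\varphi'}{M_1\cdots M_{d-1}(\tau\one_{B_\tau})}
 \le C_{d,\kappa}L^{8\kappa}m .
\]
The constant term in \eqref{layers} contributes at most $m$. Summing over
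the levels proves \eqref{split}.

By sublinearity,
\[
 \Psi(\varphi,\psi)\le C_{d,\kappa}L^{9\kappa}m
 +\Psi(\varphi'',\psi)+\Psi(\varphi,\psi'').
\]
Each pair on the right is $L$-separated and has total mass at most $m$. In
each, the product of the two masses has dropped by a factor of at least
$D$. Repeat the decomposition for $n=\lceil2/\kappa\rceil$ generations.
This produces fewer than $2^n$ main terms and $2^n$ remaining pairs
$(\tilde\varphi,\tilde\psi)$, for which
$\|\tilde\varphi\|_1\|\tilde\psi\|_1\le m^2/L^2$. For these pairs the
$L^2$ bound suffices:
\[
 \Psi(\tilde\varphi,\tilde\psi)\le C_d\|\tilde\varphi\|_2\|\tilde\psi\|_2
 \le C_dL(\|\tilde\varphi\|_1\|\tilde\psi\|_1)^{1/2}\le C_dm .\qedhere
\]
\end{proof}

We now specialize to sets. Let $E,F$ be finite and nonempty, and put
$\theta=\theta_p(E,F)\in(0,1]$, $r=|E|/|F|$ and $\rho=\max(r,1/r)$. The
functions
\[
 \varphi=\theta^{-1}r^{-1/p'}\one_E,\qquad
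 \psi=\theta^{-1}r^{1/p}\one_F
\]
satisfy $\av\varphi R^{1/p}\av\psi R^{1/p'}\le1$, so they are
$(2\rho/\theta)$-separated. Each has mass $|E|^{1/p}|F|^{1/p'}/\theta$.
Proposition~\ref{pairing} gives
\[
 \pair{\one_E}{M_1\cdots M_d\one_F}
 \le C_{d,\epsilon}(\rho/\theta)^\epsilon\,\theta\,S_p(E,F).
\]
Use this with $\epsilon=(1-s)/(1+1/\delta)$ if $\rho\le\theta^{-1/\delta}$,
and use \eqref{trivial} otherwise. We may permute the axes, and we may
append missing letters because $M_ig\ge g$ for $g\ge0$. It follows that
\begin{equation}\label{norepeat}
 \pair{\one_E}{M_w\one_F}\le C_{d,p,s}\,\theta_p(E,F)^sS_p(E,F)
 \qquad(0<s<1)
\end{equation}
whenever $w$ has no repeated letter. The same bound holds on a grid.
Indeed, the maximal operators of the grid are smaller, and $\theta_p$ is
unchanged because intersecting a rectangle with the grid does not lower
either density.

\section{Halving the number of repetitions}\label{halving}
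The \emph{excess} of a word is its length minus the number of distinct
letters in it. We work on a grid and reduce the excess by half. Steps that
precede a longest step in the same coordinate can be deleted pointwise.
When most steps follow the longest one, we first reverse the whole path.

\subsection{Deleting early steps}
An \emph{averaging kernel} along axis $i$ is a matrix $P$ whose row
$P(z,\cdot)$ is a convex combination of functions $\one_I/|I|$, with $I$ a
segment along axis $i$ through $z$. Thus $Pg\le M_ig$. A \emph{path} for
$w=i_1\cdots i_k$ is a sequence $(z_0,\ldots,z_k)$ in which $z_{t-1}$ and
$z_t$ differ at most in coordinate $i_t$. We write $z^j$ for the $j$th
coordinate of $z$.

A choice of \emph{pivots} selects, for each letter $j$ of $w$, a position
$t_j$ with $i_{t_j}=j$. A position $t$ with $i_t=j$ is \emph{early} if
$t<t_j$ and \emph{late} if $t>t_j$. A path is \emph{compatible} with the
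pivots if $|z_t-z_{t-1}|\le|z_{t_j}-z_{t_j-1}|$ whenever $i_t=j$.

\begin{lemma}\label{delete}
Fix pivots, and let $w'$ be obtained from $w$ by deleting all early
positions. If $P_t$ is an averaging kernel along axis $i_t$ and $g\ge0$,
then for each $z_0$,
\[
 \sum_{\text{compatible paths from }z_0}\ \prod_{t=1}^kP_t(z_{t-1},z_t)\,g(z_k)
 \le2^kM_{w'}g(z_0).
\]
\end{lemma}
\begin{proof}
Let $n_j$ be the number of early occurrences of $j$. A compatible path
satisfies
\begin{equation}\label{near}
 |z^j_{t_j-1}-z_0^j|\le n_j|z_{t_j}-z_{t_j-1}|
\end{equation}
for each letter $j$. We keep only these restrictions. Let $g_t$ be the
result of applying to $g$ the subword formed by the undeleted positions
after $t$. Let $\pi_tz$ be the point obtained from $z$ by resetting $z^j$
to $z_0^j$ for all $j$ with $t_j>t$. Then $g_k(\pi_kz_k)=g(z_k)$ and
$g_0(\pi_0z_0)=M_{w'}g(z_0)$. With $j=i_t$, we claim that
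\[
 \sum_{z_t}P_t(z_{t-1},z_t)\,g_t(\pi_tz_t)
 \le c_t\,g_{t-1}(\pi_{t-1}z_{t-1}).
\]
Here $c_t=1$ unless $t=t_j$. At $t=t_j$ the sum is restricted by
\eqref{near} and $c_t=n_j+1$.

If $t$ is early, then $g_t=g_{t-1}$ and $\pi_tz_t=\pi_{t-1}z_{t-1}$, so the
claim holds. Otherwise $g_{t-1}=M_jg_t$, and $\pi_tz_t$ is the point
$\pi_{t-1}z_{t-1}$ with its $j$th coordinate replaced by $z_t^j$. If $t$ is
late, the $j$th coordinate of $\pi_{t-1}z_{t-1}$ is $z^j_{t-1}$. It belongs
to every averaging interval, and the claim follows. If $t=t_j$, that
coordinate is $z_0^j$. An averaging interval $I$ contributes only if it
contains some $z_t^j$ allowed by \eqref{near}. The smallest interval
containing $I$ and $z_0^j$ then has length at most $(n_j+1)|I|$, which
proves the claim in this case too.

Sum over $z_k,\ldots,z_1$ in this order, and use $\prod_j(n_j+1)\le2^k$.
\end{proof}

\subsection{Reversing a path}
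The next lemma adapts the dyadic kernel factorization of
\cite[Section 5]{ns} to ordinary intervals.

\begin{lemma}\label{factor}
Let $1<p<\infty$, $0<\epsilon\le1/2$ and $g\ge0$, and fix an axis $i$.
There are averaging kernels $P,Y$ along axis $i$ and a nonnegative kernel
$Z$ such that $M_ig\le4Pg$, $\|Z\|_{p\to p}\le C_p$, and
\begin{equation}\label{kernel}
 P(z,z')\le\frac{C_p}\epsilon\,Z(z,z')^\epsilon\,Y(z',z)^{1-\epsilon}.
\end{equation}
\end{lemma}
\begin{proof}
We treat each line along axis $i$ separately. If $g$ vanishes on the line,
take all three kernels to be the identity there. Otherwise define integers
$n(z)$ by $2^{n(z)}<M_ig(z)\le2^{n(z)+1}$. For $n\le n(z)$, let $I_n(z)$ be
the maximal segment of $\{M_ig>2^n\}$ through $z$. Put $I(z)=I_{n(z)}(z)$,
and let $P$ average over $I(z)$. This segment is a union of segments on
which $g$ has average greater than $2^{n(z)}$. So \eqref{cover} gives
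$Pg(z)\ge2^{n(z)-1}\ge M_ig(z)/4$.

For $z'\in I(z)$ put $\nu(z,z')=n(z')-n(z)\ge0$. For $\ell\ge0$, the set
where $\nu(z,\cdot)\ge\ell$ is a union of subsegments of $I(z)$ on which
$g$ has average greater than $2^{n(z)+\ell}$. Since
$\av g{I(z)}\le M_ig(z)\le2^{n(z)+1}$, it has at most $2^{2-\ell}|I(z)|$
points. Hence the mean of $2^{\nu(z,\cdot)/2}$ on $I(z)$ is bounded by an
absolute constant. Set $q=(1+p)/2$, $\gamma=1/(2q')$ and
$Z(z,z')=2^{\gamma\nu(z,z')}P(z,z')$. H\"older's inequality gives
$Zh\le C(M_ih^q)^{1/q}$ for $h\ge0$, and so $\|Z\|_{p\to p}\le C_p$.

Finally, put $\beta=\gamma\epsilon/(1-\epsilon)$ and
\[
 Y(z',\cdot)=(1-2^{-\beta})\sum_{\ell\ge0}2^{-\beta\ell}\,
 \frac{\one_{I_{n(z')-\ell}(z')}}{|I_{n(z')-\ell}(z')|}.
\]
If $z'\in I(z)$, then $I_{n(z)}(z')=I(z)$. The term $\ell=\nu(z,z')$ shows
that
\[
 Y(z',z)\ge(1-2^{-\beta})2^{-\beta\nu(z,z')}P(z,z').
\]
Since $\beta(1-\epsilon)=\gamma\epsilon$ and $1-2^{-\beta}\ge\epsilon/C_p$,
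we obtain \eqref{kernel}.
\end{proof}

Fix $E,F$. The numbers $\theta=\theta_p(E,F)$ and $S=S_p(E,F)$ do not change
when $(E,F,p)$ is replaced by $(F,E,p')$. We therefore consider both
pairings together:
\[
 \Phi(w)=S^{-1}\max\bigl(\pair{\one_E}{M_w\one_F},\pair{\one_F}{M_w\one_E}\bigr).
\]

\begin{lemma}\label{half}
If $w$ has length $k\ge1$ and $0<\epsilon\le1/2$, then
\[
 \Phi(w)\le(C_p/\epsilon)^k\max_{w'}\Phi(w')^{1-\epsilon},
\]
where $w'$ ranges over the words whose excess is at most half that of $w$.
\end{lemma}
\begin{proof}
By symmetry it is enough to bound the first pairing. Apply
Lemma~\ref{factor} along axis $i_t$ to $M_{i_{t+1}}\cdots M_{i_k}\one_F$,
and call the kernels $P_t,Y_t,Z_t$. Then
$M_w\one_F\le4^kP_1\cdots P_k\one_F$. Every path is compatible with some
choice of pivots, and there are at most $2^k$ choices. So we may fix the
pivots and estimate
\[
 \Sigma=\sum_{\text{compatible paths}}
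 \one_E(z_0)\one_F(z_k)\prod_tP_t(z_{t-1},z_t).
\]
The numbers of early and late positions add up to the excess of $w$.

Suppose that at least half of these positions are early.
Lemma~\ref{delete} gives $\Sigma\le2^kS\Phi(w')$ for a word $w'$ as in the
statement. Also $\Sigma\le C_p^kS$ by the $L^p$ bound. The geometric mean
with weights $1-\epsilon$ and $\epsilon$ has the required form.

Otherwise, \eqref{kernel} and H\"older's inequality give
\[
 \Sigma\le\Bigl(\frac{C_p}\epsilon\Bigr)^k
 \pair{\one_E}{Z_1\cdots Z_k\one_F}^\epsilon
 \Bigl(\sum_{\text{compatible paths}}\one_F(z_k)\one_E(z_0)
 \prod_tY_t(z_t,z_{t-1})\Bigr)^{1-\epsilon}.
\]
The pairing is at most $C_p^kS$. In the last sum, read each path backward.
It becomes a compatible path for the reversed word, and late positions
become early. Lemma~\ref{delete} bounds the sum by
$2^k\pair{\one_F}{M_{w'}\one_E}\le2^kS\Phi(w')$, where again $w'$ has at
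most half the excess of $w$.
\end{proof}

\subsection{Summing the costs}
We prove Theorem~\ref{word} on a grid. The case $k=0$ is contained in
\eqref{norepeat}. Let $\Phi_n$ be the maximum of $\Phi(w)$ over words of
excess less than $2^n$. These words have length at most $2^n+d$. Put
$\epsilon=1-\sqrt s$. By \eqref{norepeat},
$\Phi_0\le C_{d,p,s}\theta^{1-\epsilon}$.

Given a word $w$ of length $k\ge1$, choose $N$ with $k\le2^N<2k$. Set
$\epsilon_n=\epsilon2^{n-N-1}$ for $1\le n\le N$. Lemma~\ref{half} gives
$\Phi_n\le(C_p/\epsilon_n)^{2^n+d}\Phi_{n-1}^{1-\epsilon_n}$. We take all
constants to be at least one. Since $\theta\le1$ and
$1-\epsilon\le\prod_n(1-\epsilon_n)\le1$, it follows that
\[
 \Phi(w)\le\Phi_N\le C_{d,p,s}\,\theta^s\prod_{n=1}^N(C_p/\epsilon_n)^{2^n+d}.
\]
The logarithm of the product is at most
\[
 C_{p,s}\sum_{n=1}^N(2^n+d)(N-n+1)\le C_{p,s}(8k+dN^2).
\]
Because $2^N<2k$, we have $dN^2\le k+C_d$. The dimension therefore enters
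only the prefactor, and the estimate on grids is proved. Exhausting
$\mathbb Z^d$ by grids gives it on $\mathbb Z^d$, by monotone convergence.

\subsection{Passage to Lebesgue measure}\label{continuum}
Let $E,F\subset\mathbb R^d$ have finite positive measure. Let $E_n$ be the
union of the dyadic cubes of side $2^{-n}$ that are more than half filled
by $E$, and define $F_n$ likewise. The function $|\one_{E_n}-\one_E|$ is at
most twice the absolute difference between $\one_E$ and its cube averages.
Hence $\one_{E_n}\to\one_E$ in $L^2$, and similarly for $F$. Viewed as
finite subsets of $\mathbb Z^d$, these sets satisfy
$\theta_p(E_n,F_n)\le2\theta_p(E,F)$.

For a function that is constant on the cubes, the continuous operator
$M_i$ is at most three times the discrete one. Indeed, an interval shorter
than $2^{-n}$ meets at most two mesh intervals, and the mesh intervals met
by any other interval have at most three times its length in total. Thus
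$E_n,F_n$ satisfy the continuous estimate, with $3A_{p,s}$ in place of
$A_{p,s}$ and with the density factor $(2\theta_p(E,F))^s$. The operator
$M_w$ is sublinear and bounded on $L^2$, so it is continuous there.
Letting $n\to\infty$ proves the estimate of Theorem~\ref{word} on
$\mathbb R^d$.

\section{Two-weight bounds on a grid}\label{weights}
We pass from sets to weights by decomposing the weights into dyadic bands,
as in \cite[Section 7]{ns}.

\begin{proposition}\label{weighted}
Let $1<p<\infty$ and $0<s<1$, and let $a,b>0$ satisfy \eqref{ap} on a grid.
After enlarging $A_{p,s}$, still independently of $d$, every word of length
$k\ge0$ satisfies
\[
 \|a^{s/p}M_w(b^{s/p'}g)\|_p\le C_{d,p,s}A_{p,s}^k\|g\|_p .
\]
\end{proposition}
\begin{proof}
Put $\eta=s^{1/3}$, so that $s<\eta^2<1$. Let $E'\subseteq E$ and
$F'\subseteq F$. Take the geometric mean, with weights $\eta$ and $1-\eta$,
of Theorem~\ref{word} with exponent $\eta$ and of \eqref{trivial}. This
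gives
\[
 \pair{\one_{E'}}{M_w\one_{F'}}
 \le C_{d,p,s}A_{p,s}^k\,\theta_p(E,F)^{\eta^2}|E'|^{1/q'}|F'|^{1/q},
 \qquad\frac1q=\frac1p\pm(1-\eta)\delta .
\]
Taking $E'$ to be a level set shows that the sublinear operator
$g\mapsto\one_EM_w(\one_Fg)$ has restricted weak type $(q,q)$ for one
exponent on each side of $p$. By the Stein--Weiss form of the
Marcinkiewicz theorem \cite{sw}, it is bounded on $L^p$ with the same
constant, up to a factor depending on $p$ and $s$.

Apply this to the sets
\[
 E_i=\{2^i\le a^{1/p}<2^{i+1}\},\qquad F_j=\{2^j\le b^{1/p'}<2^{j+1}\}.
\]
By \eqref{ap}, $\theta_p(E_i,F_j)\le\min(1,2^{-i-j})$. Sublinearity now
gives
\[
 \|\one_{E_i}a^{s/p}M_w(b^{s/p'}g)\|_p
 \le C_{d,p,s}A_{p,s}^k\sum_j\omega_{i+j}\|\one_{F_j}g\|_p,
 \qquad\omega_n=2^{sn}\min(1,2^{-\eta^2n}).
\]
The sequence $\omega$ is summable over $\mathbb Z$. Take the $\ell^p$ norm
in $i$ and apply Young's inequality.
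\end{proof}

\section{An inserted weight and a bounded correction}\label{barrier}
Let $\mathcal A=d^{-1}(M_1+\cdots+M_d)$. The $k$th iterate of this operator
is dominated by the mean of the $d^k$ words of length $k$, so the number of
words causes no loss. The next lemma shows that a pointwise bound for
$\mathcal A$ is enough to control the oscillation on rectangles.

\begin{lemma}\label{variance}
Suppose that $U>0$ on a grid and $\mathcal AU\le A_0U$. Then on every
rectangle $R$,
\[
 \av{|\log U-(\log U)_R|^2}R\le A_0d,\qquad
 \av UR\le(eA_0)^d\min_RU .
\]
\end{lemma}
\begin{proof}
Let $P_i$ average functions on $R$ over the $i$th side of $R$. Then
$\sum_iP_iU\le dA_0U$ on $R$. The $P_i$ are commuting orthogonal
projections on $L^2(R)$, so $I-P_1\cdots P_d\le\sum_i(I-P_i)$ as quadratic
forms. This is the Efron--Stein inequality \cite{es}. For $u=\log U$ it
gives
\[
 \av{|u-u_R|^2}R\le\sum_i\av{|u-P_iu|^2}R\le\sum_i\av{|u-\log P_iU|^2}R ,
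\]
where the last step holds because $\log P_iU$ is in the range of $P_i$.
Use $t^2\le e^t+e^{-t}-2$ and $\av{U/P_iU}R=1$. The right side is then at
most $\sum_i\av{P_iU/U}R\le A_0d$.

For the second bound, expand a power and keep the terms with $d$ distinct
factors:
\[
 d!\,\av UR\le\Bigl(\sum_iP_i\Bigr)^dU\le(dA_0)^dU\quad\text{on }R .
\]
It remains to use $d!\ge(d/e)^d$.
\end{proof}

\subsection{The weight on a grid}
Let $a,b>0$ satisfy \eqref{ap} on a grid. We construct $v$ satisfying
\eqref{inserted} for the rectangles of the grid. The construction combines
the iteration of Rubio de Francia \cite{rubio} with the factorized form of
$A_p$ weights \cite{jones}.

Let $C_0$ and $A\ge1$ be a prefactor and a growth constant for which
Proposition~\ref{weighted} holds for both $(a,b,p)$ and $(b,a,p')$. Here
$A$ depends only on $p$ and $s$. For $g\ge0$ put
\[
 \mathcal Sg=\sum_{k\ge0}(2A)^{-k}\mathcal A^kg .
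\]
The series converges uniformly for bounded $g$, so $\mathcal S$ is
continuous. We have $\mathcal Sg\ge g$ and
$\mathcal A\mathcal Sg\le2A\mathcal Sg$. If $g\ne0$, then $\mathcal Sg$ is
positive everywhere, because $\mathcal A^dg\ge d^{-d}M_1\cdots M_dg$. Since
$\mathcal A^kg\le d^{-k}\sum_{|w|=k}M_wg$, Proposition~\ref{weighted} gives
\begin{equation}\label{series}
 \|a^{s/p}\mathcal S(b^{s/p'}g)\|_p\le2C_0\|g\|_p,\qquad
 \|b^{s/p'}\mathcal S(a^{s/p}g)\|_{p'}\le2C_0\|g\|_{p'} .
\end{equation}

For $\xi\ge0$ with $\|\xi\|_1=1$, define
\[
 U=\mathcal S(a^{s/p}\xi^{1/p'}),\qquad
 V=\mathcal S(b^{s/p'}\xi^{1/p}),\qquad
 T\xi=a^sV^p+b^sU^{p'} .
\]
By \eqref{series}, $0<\|T\xi\|_1\le C_1:=(2C_0)^p+(2C_0)^{p'}$. Brouwer's
theorem gives a fixed point of $\xi\mapsto T\xi/\|T\xi\|_1$. At this point
$T\xi\le C_1\xi$, and therefore
\[
 U\ge a^{s/p}\xi^{1/p'}\ge C_1^{-1/p'}a^sV^{p-1},\qquad
 V\ge b^{s/p'}\xi^{1/p}\ge C_1^{-1/p}b^sU^{p'-1}.
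\]
Thus $v=UV^{1-p}$ satisfies the pointwise bounds in \eqref{inserted}, with
$\Gamma=C_1^{1/p'}$.

Lemma~\ref{variance} applies to both $U$ and $V$ with $A_0=2A$. It bounds
the quadratic mean oscillation of $\log v$ by $p\sqrt{2Ad}$, and it gives
\[
 \av vR\av{v^{1-p'}}R^{p-1}
 \le\frac{\av UR}{\min_RU}\Bigl(\frac{\av VR}{\min_RV}\Bigr)^{p-1}
 \le(2eA)^{pd}.
\]
So \eqref{inserted} holds on the grid with $\Lambda=(2eA)^p$.

\subsection{The weight on all rectangles}
Let $a,b$ be as in Theorem~\ref{insert}. Divide $Q_n=[-n,n)^d$ into cubes
of side $2^{-n}$, and let $a_n,b_n$ be the averages of $a,b$ on these
cubes. They satisfy \eqref{ap} on the resulting grid, and they converge to
$a,b$ almost everywhere. Let $G_n$ be the logarithm of the inserted grid
weight, regarded as a step function on $Q_n$. Then
\[
 s\log a_n-\log\Gamma\le G_n\le s(1-p)\log b_n+\log\Gamma .
\]

Fix $m$. These bounds show that $\sup_{n\ge m}|G_n|$ is finite almost
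everywhere on $Q_m$. It is therefore bounded on a subset of positive
measure. The variances of $G_n$ on $Q_m$ are bounded too, so
$(G_n)_{n\ge m}$ is bounded in $L^2(Q_m)$. By weak compactness, Mazur's
lemma and a diagonal argument, there are convex combinations of successive
tails of $(G_n)$ that converge to a function $G$, both in $L^2_{\rm loc}$
and almost everywhere.

Put $v=e^G$. The pointwise bounds pass to the limit. On a fixed rectangle,
the other two bounds in \eqref{inserted} are convex conditions on $\log v$;
for the $A_p$ bound this follows from H\"older's inequality. By Fatou's
lemma and $L^2$ convergence, they hold for $v$ on every rectangle with
dyadic rational vertices. In particular $v$ and $v^{1-p'}$ are locally
integrable. The averages involved then depend continuously on the vertices,
so the bounds hold on all rectangles. This proves \eqref{inserted}.

\subsection{The correction}
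Let $f$ be real with $K=K_\alpha(f)<\infty$. The weights $a=e^{\alpha f}/K$
and $b=e^{-\alpha f}/K$ satisfy $\av aR\le e^{\alpha f_R}$ and
$\av bR\le e^{-\alpha f_R}$. Apply Theorem~\ref{insert} with $p=2$ and
$s=1/2$. We obtain
\[
 |\alpha f-2\log v|\le\log K+2\log\Gamma .
\]
Hence $h=f-(2/\alpha)\log v$ satisfies \eqref{correction}, with
$C=2\Lambda(2,1/2)$ and $B_d=2\log\Gamma(d,2,1/2)$.

If $f$ is complex, the exponential moments of its real and imaginary parts
are at most $K_\alpha(f)$. Correct the two parts separately and add the
squares of the bounds. Letting $\alpha$ increase to $a_*(f)$ gives the upper
bound in \eqref{twosided}.

\section{The converse and sharpness}\label{converse}
\paragraph{The lower distance bound.}
This bound follows from the known dimension-free John--Nirenberg inequality
for rectangles; see \cite{korenovskii}. We recall the short argument. It uses
the rising sun lemma of Korenovskyy, Lerner and Stokolos \cite{kls}: if $g$
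is real and integrable on a rectangle $R$ and $t\ge g_R$, then there are at
most countably many nonoverlapping rectangles $R_j\subseteq R$ such that
$g_{R_j}=t$ and $g\le t$ almost everywhere on $R\setminus\bigcup_jR_j$.

Let $g$ be real with $\|g\|_{\bmo1}\le\omega$, where $\omega>0$, and take
$t=g_R+e\omega/2$. Since $\av{(g-g_R)_+}R\le\omega/2$, we get
$\sum_j|R_j|\le|R|/e$. Repeating this inside each $R_j$, and treating $-g$
in the same way, gives
\[
 |\{x\in R:|g-g_R|>ne\omega/2\}|\le2e^{-n}|R|\qquad(n\ge1).
\]
Thus $a_*(g)\ge2/(e\omega)$. For complex $g$, the Cauchy--Schwarz
inequality applied to the two parts gives $a_*(g)\ge1/(e\omega)$. Adding a
bounded function does not change $a_*$. Taking $g=f-h$ proves that
$a_*(f)>0$ and completes the proof of \eqref{twosided}.

\paragraph{The order in the dimension.}
On the line, $|x|^\alpha$ is an $A_2$ weight for $0<\alpha<1$, while
$|x|^{-1}$ is not locally integrable. So $a_*(\log|x|)=1$. On $\mathbb R^d$
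the function $\log|x_1|$ has $a_*=1$, and its seminorms do not depend on
$d$. The lower bound in \eqref{twosided} therefore has the optimal order.

Now let $f(x)=\sum_i\log|x_i|$. Since
$K_\alpha(f)\le K_\alpha(\log|x_1|)^d$ and $e^{-f}$ is not locally
integrable, $a_*(f)=1$. Given a bounded function $h$, put
\[
 h_T(x)=T^{-d}\int_{[0,T]^d}h(e^{t_1}x_1,\ldots,e^{t_d}x_d)\,dt .
\]
Coordinate dilations preserve $\mathcal R$ and change $f$ by constants.
Hence $\|f-h_T\|_{\bmo1}\le\|f-h\|_{\bmo1}$. For $x$ in $Q=(0,1)^d$, the
numbers $h_T(x)$ and $h_T(1,\ldots,1)$ are means of one bounded function
over two cubes of side $T$ that differ by a fixed translation. Their
difference tends to zero boundedly as $T\to\infty$. It follows that
$\|f-h\|_{\bmo1}\ge\av{|f-f_Q|}Q$.

On $Q$, the function $-f$ has the gamma distribution with density
$t^{d-1}e^{-t}/(d-1)!$ and mean $d$. Using $d!\le e\,d^{d+1/2}e^{-d}$, we
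conclude that
\[
 \dist_1(f,L^\infty)\ge\frac2{(d-1)!}\int_0^d(d-t)t^{d-1}e^{-t}\,dt
 =\frac{2d^de^{-d}}{(d-1)!}\ge\frac{2\sqrt d}e .
\]
This completes the proof of Theorem~\ref{distance}.

\paragraph{The endpoint $s=1$.}
For $0<t<1/2$ take $E=[1,2]\times[0,1]^{d-1}$ and
$F=[0,t]\times[0,1]^{d-1}$. A rectangle meeting both sets has first side of
length at least $1/2$. Hence $\theta=\theta_p(E,F)\le(2t)^{1/p'}$ and
$\theta S_p(E,F)\le2t$. On the other hand, $M_1\one_F\ge t/x_1$ on
$[t,1]\times[0,1]^{d-1}$, so
\[
 \pair{\one_E}{M_1M_1\one_F}\ge\tfrac12t\log(1/t).
\]
Letting $t\to0$ shows that Theorem~\ref{word} fails for $s=1$.

For small $\epsilon>0$, the weights $a=(\one_E+\epsilon)/(2\theta)$ and
$b=(\one_F+\epsilon)/(2\theta)$ satisfy \eqref{ap}. If
Theorem~\ref{insert} held for $s=1$, we would obtain weights $v$ with
$[v]_{A_p}\lesssim1$, with $v\gtrsim\theta^{-1}$ on $E$, and with
$v\lesssim\theta^{p-1}$ on $F$, all uniformly in $t$. Almost every
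restriction of $v$ to a line along the first axis has $A_p$ constant at
most $[v]_{A_p}$. By Muckenhoupt's theorem, $M_1$ would be uniformly
bounded on $L^p(v)$. H\"older's inequality would then give
\[
 \pair{\one_E}{M_1M_1\one_F}
 \lesssim\Bigl(\int_Ev^{1-p'}\Bigr)^{1/p'}\Bigl(\int_Fv\Bigr)^{1/p}
 \lesssim\theta S_p(E,F),
\]
which we have just seen to be false. This completes the proofs of
Theorems~\ref{insert} and~\ref{word}.

\end{document}
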